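\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\rk}{\operatorname{rk}}
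\newcommand{\RcHom}{R\mathcal{H}om}

\title[Strong exceptional collections in Picard number three]
{Full strong exceptional collections on toric nef-Fano varieties with Picard number three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth projective toric variety with Picard number three and nef anticanonical class has a full strong exceptional collection of torsion-free sheaves. This confirms a conjecture of Orlov for the class of varieties in which Efimov found the first Fano counterexamples to King's conjecture. On those counterexamples our collections consist of vector bundles.

More generally, we construct such a collection on the source of a standard toric flip whose target is a suitable projective bundle, provided that the flip removes at most $N$ copies of the derived category of its centre, where $N$ is the rank of the bundle.
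\end{abstract}

\maketitle

\section{Introduction}

King \cite{Ki} conjectured that the derived category of a smooth projective toric variety is generated by a strong exceptional collection of line bundles. Hille and Perling \cite{HP1} found a surface for which this fails. Efimov \cite{Ef} showed that it also fails for Fano varieties, already in Picard number three. On a nef-Fano toric variety $Y$ of this Picard number, line bundles always give a strong exceptional collection of length at least $\frac34\rk K_0(Y),$ but the constant $\frac34$ cannot be improved.

If arbitrary objects are allowed, then a full exceptional collection exists by a theorem of Kawamata \cite{Ka2}. It need not be strong, and so it need not identify $D^b(Y)$ with the derived category of a quiver with relations. The remaining part of King's problem is the following conjecture of Orlov, recorded in \cite{Ef}.

\begin{conj}\label{Orlov}Every smooth projective toric DM stack has a full strong exceptional collection.\end{conj}

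Collections of line bundles confirm it for varieties with disjoint primitive collections \cite{CM}, for Fano stacks of dimension or Picard number at most two \cite{BH}, for Fano threefolds and fourfolds \cite{Ue, PN}, and for some families of blow-ups with Picard number three \cite{LM, Ha}. Tilting bundles are known on rational surfaces \cite{HP2}, and on a blow-up whose base and centre have them \cite{Bak}, but their summands need not be exceptional.

We prove Conjecture \ref{Orlov} for all nef-Fano varieties with Picard number three, in every dimension. Here nef-Fano means smooth and projective with nef anticanonical class.

\begin{theo}\label{main_intro}Every toric nef-Fano variety with Picard number three has a full strong exceptional collection of torsion-free coherent sheaves.\end{theo}

The precise statement, Theorem \ref{pic_three}, also covers infinitely many varieties which are not nef-Fano. For the counterexamples of \cite{Ef} the sheaves are locally free (Corollary \ref{Efimov}). We deduce these results from a theorem on flips, in which the Picard number is arbitrary (see Theorem \ref{flip}).

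\begin{theo}\label{flip_intro}Let $Y\dashrightarrow X$ be a standard toric flip, which replaces a $\PP^{m-1}$-bundle over $Z$ by a $\PP^{e-1}$-bundle over $Z.$ Assume that:

1) $Z$ has a full strong exceptional collection of line bundles;

2) $X$ is the projectivization of a vector bundle of rank $N$ on a variety $B,$ and $B$ has a full strong exceptional collection of vector bundles $(U_1,\dots,U_r,\cO_B)$ with all $U_a^{\vee}$ globally generated;

3) $0\leq m-e\leq N.$

Then $Y$ has a full strong exceptional collection of torsion-free sheaves.\end{theo}

This falls short of Conjecture \ref{Orlov} itself. We do not treat stacks or sequences of flips, and in Picard number three we do not treat the non-nef-Fano varieties which violate the inequalities \eqref{inequalities}.

\smallskip

The idea is as follows. The category $D^b(Y)$ is obtained from $D^b(X)$ by adding $m-e$ copies of $D^b(Z)$ \cite{BO, Ka2}. Between different copies there are morphisms in several cohomological degrees, and twisting by line bundles does not remove them. We generate the $i$-th copy by objects whose projections to $D^b(X)$ are sheaves, and replace these objects by their $i$-th syzygies. For the syzygies to be exceptional, they must be mutations. So we need a collection on $X$ whose last members $P_{N-1},\dots,P_0$ give the first $N$ terms of a resolution of any sufficiently positive sheaf, one member for each term. Such a collection exists on a projective bundle of rank $N.$ In Picard number three, the nef-Fano condition guarantees that $N$ terms are enough.

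Syzygies are used in a related way in \cite{Bak} to complete tilting bundles on blow-ups, and mutations of the blow-up decomposition are used in \cite{Ha}. The new points here are that each copy of $D^b(Z)$ gets a syzygy of its own order, and the choice of collections which makes this possible.

\smallskip

In Section \ref{insertion} we prove a criterion for inserting new objects into a strong exceptional collection (Proposition \ref{insert}).

In Section \ref{bundles} we construct the required collections on projective bundles (Proposition \ref{linear_coll}).

In Section \ref{flips} we check the criterion for a standard flip and prove Theorem \ref{flip_intro}.

In Section \ref{three} we use Batyrev's classification to prove Theorem \ref{main_intro}.

We work over an algebraically closed field $\Bbbk$ of any characteristic.

\section{Inserting objects into strong exceptional collections}
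\label{insertion}

We write $\Hom^q(F,F')=\Hom(F,F'[q]).$ In an exceptional collection $(E_1,\dots,E_r)$ we have $\Hom^{\bullet}(E_j,E_i)=0$ for $j>i.$ The collection is strong if $\Hom^q(E_i,E_j)=0$ for all $i,j$ and $q\ne 0.$

For an admissible subcategory $\cC,$ the left mutation $L_{\cC}F$ is the cone of the canonical morphism to $F$ from its right projection to $\cC.$ The functor $L_{\cC}$ is exact, vanishes on $\cC,$ takes values in $\cC^{\perp},$ and is fully faithful on ${}^{\perp}\cC.$ Mutations of a full exceptional collection are full and exceptional \cite{Bo}.

Let $X$ be a smooth projective variety of dimension $n,$ with a full strong exceptional collection of vector bundles
\begin{equation}\label{T}\bT=(\bR,P_{N-1},\dots,P_1,P_0),\qquad N\leq n+1.\end{equation}
Here $\bR$ is a sequence of bundles and each $P_l$ is a single bundle. For $F\in D^b(X)$ put
$$\Omega^iF:=L_{P_{i-1}}\cdots L_{P_0}F[-i],\qquad 0\leq i\leq N.$$
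Thus $\Omega^0F=F,$ and there are exact triangles
\begin{equation}\label{syzygy}\Omega^{l+1}F\to \Hom^{\bullet}(P_l,\Omega^lF)\otimes P_l\to\Omega^lF.\end{equation}

\begin{defi}A coherent sheaf $M$ on $X$ is called $\bT$-linear if the following holds:

1) for $0\leq i\leq N,$ the object $\Omega^iM$ is a sheaf, and $\Ext^{>0}(T,\Omega^iM)=0$ for all $T\in\bT;$

2) $\Ext^q(M,P_l)=0$ for $q<n$ and all $l.$\end{defi}

Now let $Y$ be a smooth projective variety, and let $\Phi:D^b(X)\to D^b(Y)$ be a fully faithful exact functor with right adjoint $\Psi.$ Define $\Omega^i$ on $D^b(Y)$ by the same formula, using the objects $\Phi P_l.$ By adjunction, $\Psi\Omega^iF\cong\Omega^i\Psi F.$

\begin{prop}\label{insert}Let $\bG_N,\dots,\bG_1$ be strong exceptional collections on $Y,$ possibly empty, such that $(\Phi\bT,\bG_N,\dots,\bG_1)$ is a full exceptional collection. Assume that for $G\in\bG_i$ and $G'\in\bG_j$ with $j<i:$

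(i) $\Hom^q(G,G')=0$ for $q>i-j;$

(ii) the map $\Psi:\Hom^q(G,G')\to\Hom^q(\Psi G,\Psi G')$ is bijective for $q<i-j.$

Assume also that

(iii) $\Psi G$ is a $\bT$-linear sheaf for every member $G$ of every $\bG_i.$

Then the following collection is full, strong and exceptional:
\begin{equation}\label{inserted}(\Phi\bR,\ \Omega^N\bG_N,\ \Phi P_{N-1},\ \Omega^{N-1}\bG_{N-1},\ \dots,\ \Phi P_1,\ \Omega^1\bG_1,\ \Phi P_0).\end{equation}\end{prop}

\begin{proof}Up to shifts, \eqref{inserted} is obtained by mutating each $\bG_i$ to the left through $\Phi P_0,\dots,\Phi P_{i-1},$ starting with $i=N.$ So it is full and exceptional, and each $\Omega^i\bG_i$ is strong.

Fix $G\in\bG_i$ and put $M:=\Psi G.$ For $T\in\bT,$ the space $\Hom^{\bullet}(\Phi T,\Omega^iG)=\Ext^{\bullet}(T,\Omega^iM)$ is concentrated in degree zero by (iii). It remains to study morphisms from $\Omega^iG$ to the objects on its right.

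Let $S$ be the cone of $\Phi M\to G,$ that is, the left mutation of $G$ through the image of $\Phi.$ This mutation kills all $\Phi P_l,$ so it sends $\Omega^iG$ to $S[-i].$ We get an exact triangle
\begin{equation}\label{S}\Phi\Omega^iM\to\Omega^iG\to S[-i].\end{equation}

We claim that $\Hom^q(\Omega^iG,F)=0$ for $q\ne 0$ whenever $F\in D^b(Y)$ has the following properties:

(a) $\Psi F$ is a sheaf, and $\Ext^{>0}(P_l,\Psi F)=0$ for all $l;$

(b) $\Hom^q(G,F)=0$ for $q>i;$

(c) $\Hom^q(S,F)=0$ for $q<i.$

Indeed, by (iii) the middle term of the triangle \eqref{syzygy} for $G$ is a direct sum of copies of $\Phi P_l.$ So for $q>0$ property (a) gives injections
$$\Hom^q(\Omega^iG,F)\hookrightarrow\Hom^{q+1}(\Omega^{i-1}G,F)\hookrightarrow\dots\hookrightarrow\Hom^{q+i}(G,F),$$
and the last space is zero by (b). For $q<0$ we use the exact sequence
$$\Hom^{q+i}(S,F)\to\Hom^q(\Omega^iG,F)\to\Hom^q(\Omega^iM,\Psi F)$$
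given by \eqref{S}. The first term is zero by (c), and the third is a negative $\Ext$ between sheaves. This proves the claim.

First take $F=\Phi P_l.$ Properties (a) and (b) are clear. Since $\Hom^{\bullet}(G,\Phi P_l)=0,$ we have
\begin{equation}\label{SP}\Hom^q(S,\Phi P_l)\cong\Ext^{q-1}(M,P_l)=0\quad\text{for }q\leq n.\end{equation}
This gives (c), because $i\leq n+1.$

Now take $F=\Omega^jG',$ where $G'\in\bG_j$ and $j<i.$ Property (a) follows from (iii). By \eqref{syzygy}, $F$ is an iterated extension of $G'[-j]$ and of objects $\Phi P_l[-s]$ with $s\geq 0.$ Hence $\Hom^q(G,F)\cong\Hom^{q-j}(G,G'),$ and (b) follows from (i). Finally, (ii) implies that $\Hom^q(S,G'[-j])=0$ for $q<i.$ Together with \eqref{SP}, this gives (c).
\end{proof}

\section{Collections on projective bundles}
\label{bundles}

Let $B$ be a smooth projective variety with a full strong exceptional collection of vector bundles $(U_1,\dots,U_r,\cO_B),$ such that all $U_a^{\vee}$ are globally generated. Fix an ample line bundle $D$ on $B.$ Let $\pi:X\to B$ be the projectivization of a vector bundle of rank $N,$ with relative hyperplane bundle $\cO(1).$

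A sheaf $F$ on $X$ is called $l$-regular if $R^q\pi_*F(l-q)=0$ for all $q>0.$ By the relative form of Mumford's theorem \cite[Example 1.8.24]{La}, such a sheaf is $(l+1)$-regular, and $\pi^*\pi_*F(l)\to F(l)$ is surjective. In particular, $R^{>0}\pi_*F(l)=0.$

\begin{lemma}\label{step}Consider a flat family of $l$-regular sheaves on $X,$ parameterized by a projective scheme. Put $P:=\cO(-l)\otimes\pi^*D^{-k}.$ For $k\gg 0,$ every member $F$ of the family has the following properties:

1) the evaluation map $\Hom(P,F)\otimes P\to F$ is surjective, and its kernel $F'$ is $(l+1)$-regular;

2) $\Ext^{>0}(P,F)=\Ext^{>0}(\pi^*U_a\otimes P,F)=\Ext^{>0}(\pi^*U_a\otimes P,F')=0$ for all $a.$

Moreover, the sheaves $F'$ form a flat family.\end{lemma}

\begin{proof}By cohomology and base change, the sheaves $\pi_*F(l)$ form a flat family on $B.$ Put $\cG:=\pi_*F(l)\otimes D^k,$ and let $Q_a$ be the kernel of the surjection $H^0(U_a^{\vee})\otimes\cO_B\to U_a^{\vee}.$ By Serre's theorem, for $k\gg 0$ and all $F$ at once, $\cG$ is globally generated, and the sheaves $\cG,$ $\cG\otimes U_a^{\vee},$ $\cG\otimes Q_a$ have no higher cohomology.

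This gives the surjectivity in 1) and the first two vanishings in 2). It also shows that $H^0(\cG)\otimes H^0(U_a^{\vee})\to H^0(\cG\otimes U_a^{\vee})$ is surjective. Since $H^{>0}(U_a^{\vee})=0,$ the third vanishing follows from the long exact sequence.

The sheaf $R^1\pi_*F'(l)\otimes D^k$ is the cokernel of $H^0(\cG)\otimes\cO_B\to\cG,$ so it is zero. For $q\geq 2$ we have $R^q\pi_*F'(l+1-q)=0,$ because $R^{q-1}\pi_*F(l+1-q)=0$ and $R^q\pi_*\cO(1-q)=0.$ So $F'$ is $(l+1)$-regular.

Finally, the spaces $\Hom(P,F)$ form a vector bundle on the parameter scheme, and the kernel of a surjection of flat families is a flat family.
\end{proof}

The next construction combines the usual twisting of the components of $D^b(X)$ (compare \cite{CM}) with a step-by-step resolution of the diagonal (compare \cite{Ka1}).

\begin{prop}\label{linear_coll}There is a full strong exceptional collection $\bT$ of vector bundles on $X$ of the form \eqref{T}, with the following property. For any coherent sheaf $M$ and any ample line bundle $L$ on $X,$ the sheaf $M\otimes L^t$ is $\bT$-linear for $t\gg 0.$\end{prop}

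\begin{proof}Note that $N\leq\dim X+1,$ as required in \eqref{T}.

\smallskip

{\noindent {\it Step 1.}} By induction on $l=-1,0,\dots,N-1,$ we construct a strong exceptional collection
$$\bT_l=(\bR_l,P_l,\dots,P_0)$$
of $(l+1)$-regular vector bundles, such that:

(a) $\bT_l$ generates $\langle\pi^*D^b(B)(-l),\dots,\pi^*D^b(B)\rangle;$

(b) the objects $\Omega^{l+1}\cO_x,$ $x\in X,$ form a flat family of $(l+1)$-regular sheaves;

(c) $\Ext^{>0}(R,\Omega^{l+1}\cO_x)=0$ for all $R\in\bR_l$ and $x\in X.$

For $l=-1$ we take the empty collection. Suppose that $\bT_{l-1}$ is constructed. Apply Lemma \ref{step} to the members of $\bT_{l-1}$ and to the family $\Omega^l\cO_x,$ with one $k$ for all of them. Put $P_l:=P.$ The collection
$$(\pi^*U_1\otimes P,\dots,\pi^*U_r\otimes P,\ P,\ \bR_{l-1},\ P_{l-1},\dots,P_0)$$
is exceptional and satisfies (a), by the projective bundle theorem \cite{Or}. It is strong by Lemma \ref{step}. For $R\in\bR_{l-1},$ the object $L_PR[-1]$ is the vector bundle $R'$ in the exact sequence
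\begin{equation}\label{R'}0\to R'\to\Hom(P,R)\otimes P\to R\to 0.\end{equation}
Let $\bR_l$ consist of the bundles $\pi^*U_a\otimes P$ followed by the bundles $R'.$ Then $\bT_l$ is an exceptional collection of $(l+1)$-regular bundles, and (a), (b) hold.

We check that $\bT_l$ is strong. Mutation preserves the $\Ext$ groups between the members of $\bR_{l-1}.$ Lemma \ref{step} gives $\Ext^{>0}(\pi^*U_a\otimes P,R')=0.$ For $j\leq l,$ the sequence \eqref{R'} gives $\Ext^{>0}(R',P_j)=0,$ because $\Ext^{>0}(P,P_j)=\Ext^{>0}(R,P_j)=0.$

To check (c), put $F:=\Omega^l\cO_x,$ so that $F'=\Omega^{l+1}\cO_x.$ For the bundles $\pi^*U_a\otimes P$ we again use Lemma \ref{step}. For the others we have
$$\Ext^q(R',F')\cong\Ext^{q+1}(R,F')\cong\Ext^q(R,F),$$
because $\Ext^{\bullet}(P,F')=0$ and $\Ext^{\bullet}(R,P)=0.$ The last group vanishes for $q>0$ by induction.

\smallskip

{\noindent {\it Step 2.}} Put $\bT:=\bT_{N-1}.$ It is full by \cite{Or}. We have $\Ext^{\bullet}(P_j,\Omega^N\cO_x)=0$ for all $j.$ Together with (c), this gives the case $i=N$ of
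\begin{equation}\label{points}\Ext^{>0}(T,\Omega^i\cO_x)=0\quad\text{for }T\in\bT,\ 0\leq i\leq N.\end{equation}
The other cases follow by descending induction, since $\Omega^i\cO_x$ is the quotient of a direct sum of copies of $P_i$ by $\Omega^{i+1}\cO_x.$

\smallskip

{\noindent {\it Step 3.}} Let $\cK_i$ be the family $\Omega^i\cO_x.$ It is a sheaf on $X\times X,$ flat over the first factor. By construction, $\cK_0=\cO_{\Delta},$ and there are exact sequences
$$0\to\cK_{i+1}\to\cV_i\boxtimes P_i\to\cK_i\to 0$$
with $\cV_i$ locally free. Further, $R\pr_{1*}(\cK_{i+1}\otimes\pr_2^*P_i^{\vee})=0.$ By \eqref{points}, the object
$$\cV_{i,T}:=R\pr_{1*}(\cK_i\otimes\pr_2^*T^{\vee})$$
is a vector bundle for each $T\in\bT.$

Put $M_i:=R\pr_{2*}(\pr_1^*M\otimes\cK_i).$ By the projection formula,
$$\Hom^{\bullet}(T,M_i)=H^{\bullet}(M\otimes\cV_{i,T}).$$
We have $M_0=M$ and exact triangles $M_{i+1}\to H^{\bullet}(M\otimes\cV_i)\otimes P_i\to M_i$ with $\Hom^{\bullet}(P_i,M_{i+1})=0.$ Hence $M_i\cong\Omega^iM.$

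Now replace $M$ by $M\otimes L^t$ with $t\gg 0.$ Serre vanishing for $\pr_2$ shows that each $M_i$ is a sheaf. Serre vanishing on $X$ gives $H^{>0}(M\otimes\cV_{i,T})=0,$ and also
$$\Ext^q(M,P_l)\cong H^{n-q}(M\otimes P_l^{\vee}\otimes\omega_X)^{\vee}=0\quad\text{for }q<n=\dim X.$$
So $M$ has become $\bT$-linear.
\end{proof}

\section{Standard toric flips}
\label{flips}

We describe flips in homogeneous coordinates. Let a torus $\Gamma$ act diagonally on $\A^m\times\A^e\times\A^f,$ where $m\geq e\geq 1.$ Denote the coordinates on the first two factors by $x_1,\dots,x_m$ and $u_1,\dots,u_e.$ Each Laurent monomial $g$ has a degree $\deg g$ in the character group of $\Gamma.$ Suppose that we are given a one-parameter subgroup $\lambda\subset\Gamma$ and an open subset $W,$ whose complement is a union of coordinate subspaces, such that:

1) with respect to $\lambda,$ each $x_i$ has weight $-1,$ each $u_i$ has weight $1,$ and the coordinates on $\A^f$ have weight $0;$

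2) $W\cap\{x=0\}=\A^e\times W_0$ and $W\cap\{u=0\}=\A^m\times W_0$ for some open $W_0\subset\A^f;$

3) the quotient stacks
$$Y:=(W\setminus\{x=0\})/\Gamma,\quad X:=(W\setminus\{u=0\})/\Gamma,\quad Z:=W_0/(\Gamma/\lambda)$$
are smooth projective varieties.

We then call $Y\dashrightarrow X$ a standard toric flip. The subvariety $E:=\{u=0\}\subset Y$ has codimension $e$ and is a $\PP^{m-1}$-bundle over $Z.$ In $X$ it is replaced by a $\PP^{e-1}$-bundle over $Z.$ We allow $e=1,$ in which case $Y$ is the blow-up of $X$ along $Z.$

Both $X$ and $Y$ are open in the stack $\fX:=W/\Gamma.$ A character $\chi$ defines a line bundle $\cO(\chi)$ on $\fX,$ and we call $\lambda(\chi)\in\Z$ its weight. Characters of weight zero also define line bundles on $Z,$ and all line bundles on $Z$ arise in this way. For an interval $J\subset\Z,$ denote by $\cW_J\subset D^b(\fX)$ the triangulated subcategory generated by the $\cO(\chi)$ with weights in $J.$

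Our computations take place on the open substack $(\A^m\times\A^e\times W_0)/\Gamma,$ which contains both $\{x=0\}$ and $\{u=0\}.$ Let $\Lambda$ be a graded $\Bbbk[x,u]$-module with a basis of Laurent monomials. Taking $\lambda$-invariants first, we see that on this substack
\begin{equation}\label{cohomology}H^{\bullet}(\Lambda\otimes\cO(\chi))=\bigoplus_gH^{\bullet}(Z,\cO(\chi-\deg g)),\end{equation}
where $g$ runs over the basis monomials of weight $\lambda(\chi).$

The first lemma is a special case of well-known results \cite{Ka2, HL, BFK}.

\begin{lemma}\label{windows}1) For $F\in\cW_{\leq e-1}$ and $F'\in\cW_{\geq 0},$ restriction gives an isomorphism $\Hom^{\bullet}_{\fX}(F,F')\cong\Hom^{\bullet}_X(F|_X,F'|_X).$

2) The restriction functors $\cW_{[0,e-1]}\to D^b(X)$ and $\cW_{[0,m-1]}\to D^b(Y)$ are equivalences.\end{lemma}

\begin{proof}The local cohomology of $\Bbbk[x,u]$ along $\{u=0\}$ has a basis of monomials of weights $\leq -e.$ Along $\{x=0\}$ the weights are $\geq m.$ By excision and \eqref{cohomology}, the cohomology of $\cO(\chi)$ on $\fX$ agrees with that on $X$ if $\lambda(\chi)>-e,$ and with that on $Y$ if $\lambda(\chi)<m.$ This proves 1), and full faithfulness in 2).

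The Koszul complex of $x_1,\dots,x_m$ is exact on $Y.$ Its terms have $m+1$ consecutive weights, and the two extreme terms are line bundles. So the image of $\cW_{[0,m-1]}$ contains all $\cO(\chi).$ By the syzygy theorem, every coherent sheaf on $Y$ has a finite resolution by sums of these line bundles. The same argument works for $X.$
\end{proof}

From now on we identify $D^b(Y)$ with $\cW_{[0,m-1]}.$ The inclusion of $\cW_{[0,e-1]}$ defines a fully faithful functor $\Phi:D^b(X)\to D^b(Y).$ By part 1) of Lemma \ref{windows}, its right adjoint $\Psi$ is restriction from $\fX$ to $X.$

Let $I=(u_1,\dots,u_e)\subset\cO_{\fX}.$ For $a\geq 1,$ the ideal $I^a$ has a linear resolution of length $e-1:$ the term in degree $-q$ is a sum of line bundles of weight $-a-q.$ It follows that for a line bundle $L$ of weight $b$
\begin{equation}\label{Phi}\Phi(L|_X)=\begin{cases}\RcHom(I^{-b},L)&\text{if }b<0;\\
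L&\text{if }0\leq b<e;\\
I^{b-e+1}\otimes L&\text{if }b\geq e.\end{cases}\end{equation}
Indeed, in each case the right hand side lies in $\cW_{[0,e-1]}$ and restricts to $L|_X.$

Put $\cN:=\{F\in\cW_{\leq e-1}\mid F|_X=0\}.$

\begin{lemma}\label{tau}There are exact functors $\nu:\cW_{\leq m-1}\to\cN$ and $\tau:\cW_{\leq m-1}\to\cW_{[0,m-1]},$ and functorial exact triangles $\nu F\to F\to\tau F.$ The functor $\tau$ is left adjoint to the inclusion. For a line bundle $L$ of weight $b<0$ we have
$$\nu L=\RcHom(\cO/I^{-b},L),\qquad\tau L=\RcHom(I^{-b},L)\in\cW_{[0,e-1]}.$$\end{lemma}

\begin{proof}By Lemma \ref{windows}, $\Hom^{\bullet}(\cN,\cW_{[0,m-1]})=0.$ So the objects which admit such a triangle form a triangulated subcategory, with a semi-orthogonal decomposition whose projections are $\tau$ and $\nu.$ This subcategory contains $\cW_{[0,m-1]}.$ By the displayed formulas it also contains all line bundles of negative weight.
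\end{proof}

Put $\mu:=m-e.$ For a character $\chi$ of weight $-i,$ where $1\leq i\leq\mu,$ define
$$K(\chi):=\cO(\chi)|_{\{x=0\}},\qquad G(\chi):=\tau K(\chi).$$
In the Koszul resolution of $K(\chi),$ the term in degree $-q$ has weight $q-i,$ for $0\leq q\leq m.$ So $K(\chi)\in\cW_{\leq m-1},$ and $G(\chi)\in D^b(Y)$ is defined. Note that
\begin{equation}\label{sheaf}\Psi G(\chi)=K(\chi)|_X\quad\text{is a sheaf.}\end{equation}
This is the reason for using $G(\chi)$ instead of the usual line bundles on $E.$

\begin{lemma}\label{blocks}Suppose that $Z$ has a full strong exceptional collection of line bundles. Then there are strong exceptional collections $\bG_{\mu},\dots,\bG_1$ on $Y,$ where $\bG_i$ consists of objects $G(\chi)$ with $\lambda(\chi)=-i,$ which give a semi-orthogonal decomposition
$$D^b(Y)=\langle\Phi D^b(X),\bG_{\mu},\dots,\bG_1\rangle$$
and satisfy conditions (i) and (ii) of Proposition \ref{insert}.\end{lemma}

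\begin{proof}Let $\chi,\chi'$ have weights $-i,-j,$ where $1\leq i,j\leq\mu.$ For $J\subset\{1,\dots,m\}$ put $x_J:=\prod_{s\in J}x_s.$

The Koszul resolution gives
$$\RcHom(K(\chi),\cO(\psi))=\cO(\psi-\chi+\deg(x_1\cdots x_m))|_{\{x=0\}}[-m].$$
If $\lambda(\psi)\leq e-1,$ then the line bundle on the right has weight $\lambda(\psi)+i-m<0.$ So it has no cohomology, by \eqref{cohomology} for $\Lambda=\Bbbk[u].$ Thus $\Hom^{\bullet}(K(\chi),\cW_{\leq e-1})=0.$ By Lemma \ref{tau}, it follows that $\Hom^{\bullet}(G(\chi),\Phi D^b(X))=0,$ and that
\begin{equation}\label{GK}\Hom^{\bullet}(G(\chi),G(\chi'))\cong\Hom^{\bullet}_{\fX}(K(\chi),G(\chi'))\cong\Hom^{\bullet}_{\fX}(K(\chi),K(\chi')).\end{equation}
These isomorphisms commute with restriction to $X.$

Since each $x_s$ acts by zero on $K(\chi'),$ we have
\begin{equation}\label{KK}\RcHom(K(\chi),K(\chi'))=\bigoplus_J\cO(\chi'-\chi+\deg x_J)|_{\{x=0\}}[-|J|].\end{equation}
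The summand for $J$ has weight $i-j-|J|.$ From \eqref{cohomology} and \eqref{GK} we get
\begin{equation}\label{GG}\Hom^q(G(\chi),G(\chi'))=\bigoplus_{\substack{J,\ \alpha\in\Z_{\geq 0}^e,\\ |J|+|\alpha|=i-j}}H^{q-|J|}(Z,\cO(\chi'-\chi+\deg x_J-\deg u^{\alpha})).\end{equation}
This is zero for $i<j,$ and equals $H^q(Z,\cO(\chi'-\chi))$ for $i=j.$

The local cohomology of $\Bbbk[u]$ along $\{u=0\}$ lies in degree $e$ and has weights $\leq -e.$ So only the summands of \eqref{KK} with $|J|\geq i-j+e$ have cohomology with support in $\{u=0\},$ and this cohomology lies in degrees $\geq i-j+2e.$ Hence restriction to $X$ is bijective on \eqref{GK} in degrees $\leq i-j+2e-2.$ This proves (ii), for any $\chi$ and $\chi'.$

Now choose characters $\beta_1,\dots,\beta_h$ and $\theta$ of weight zero, such that the $\cO(\beta_a)$ form a full strong exceptional collection on $Z$ and $\cO(\theta)$ is ample on $Z.$ For $k\gg 0$ put
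$$\chi_i:=-i(\deg u_1+k\theta),\qquad\bG_i:=(G(\chi_i+\beta_1),\dots,G(\chi_i+\beta_h)).$$
By \eqref{GG}, each $\bG_i$ is strong and exceptional, and the required semi-orthogonality holds. For $i>j,$ the line bundles in \eqref{GG} are the twists by $\cO((i-j)k\theta)$ of finitely many line bundles which do not depend on $k.$ So they have no higher cohomology, and only the degrees $q=|J|\leq i-j$ occur. This proves (i).

It remains to show that the subcategory $\cC$ generated by $\cW_{[0,e-1]}$ and all $\bG_i$ is $\cW_{[0,m-1]}.$ Pull back from $Z$ to $\{x=0\},$ push forward to $\fX,$ twist by $\cO(\chi_i)$ and apply $\tau.$ This is an exact functor on $D^b(Z)$ which sends $\cO(\beta)$ to $G(\chi_i+\beta).$ Since the $\cO(\beta_a)$ generate $D^b(Z),$ the category $\cC$ contains $G(\chi)$ for all $\chi$ of weight $-i.$

Suppose by induction that $\cC\supset\cW_{[0,w-1]},$ where $e\leq w\leq m-1.$ A line bundle $L$ of weight $w$ is the leftmost term of the Koszul resolution of some $K(\chi)$ with $\lambda(\chi)=w-m.$ The other terms have smaller weights, so $\tau$ sends them to $\cW_{[0,w-1]}.$ Since $G(\chi)\in\cC,$ we get $L=\tau L\in\cC.$
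\end{proof}

\begin{theo}\label{flip}Under the assumptions of Theorem \ref{flip_intro}, the variety $Y$ has a full strong exceptional collection of torsion-free sheaves. These sheaves are locally free outside $E$ and have projective dimension at most $e-1$ at each point. In particular, they are vector bundles if $e=1.$\end{theo}

\begin{proof}{\it Step 1.} Take the collection $\bT$ from Proposition \ref{linear_coll} and the collections $\bG_i$ from Lemma \ref{blocks}. By assumption $\mu\leq N.$ Let $\bG_i$ be empty for $\mu<i\leq N.$

Choose a line bundle $L=\cO(\chi)$ of positive weight which is ample on $X.$ (If $e\geq 2,$ the weight is the degree on the fibres $\PP^{e-1},$ so it is automatically positive. If $e=1,$ we may add to $\chi$ a multiple of $\deg u_1.$) Replace $\bT$ by $\bT\otimes L^{-t}$ with $t\gg 0.$ By \eqref{sheaf} and Proposition \ref{linear_coll}, the finitely many objects $\Psi G$ are now $\bT$-linear sheaves. So Proposition \ref{insert} applies, and \eqref{inserted} is a full strong exceptional collection on $Y.$

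\smallskip

{\noindent {\it Step 2.}} Say that $F\in D^b(Y)$ has amplitude $\geq a$ (resp. $\leq b$) if its derived fibres at all closed points have cohomology only in degrees $\geq a$ (resp. $\leq b$). Both conditions are preserved by extensions. We show that all members of \eqref{inserted} have amplitude in $[0,e-1].$

By \eqref{Phi}, the functor $\Phi$ sends every line bundle to an object of amplitude $\leq e-1.$ Using left resolutions by sums of line bundles, we get the same for every coherent sheaf. Again by \eqref{Phi}, line bundles of weight $<e$ go to objects of amplitude $\geq 0.$ A vector bundle on $X$ has a finite right resolution by sums of line bundles, obtained by dualizing a left resolution of its dual. After the twist by $L^{-t}$ with $t\gg 0,$ all weights in such resolutions of the members of $\bT$ are negative. So $\Phi T$ has amplitude in $[0,e-1]$ for all $T\in\bT.$

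Now let $G=G(\chi)\in\bG_i.$ Since $K(\chi)$ vanishes on $Y,$ we have $G|_Y\cong\nu K(\chi)[1]|_Y.$ The functor $\nu$ kills the Koszul terms of non-negative weight. The other terms lie in degrees $\geq 1-i,$ and by Lemma \ref{tau} the functor $\nu$ sends line bundles to objects of amplitude $\geq 0.$ Hence $G[-i]$ has amplitude $\geq 0.$ The object $\Omega^iG$ is an iterated extension of $G[-i]$ and of objects $\Phi P_l[-s]$ with $s\geq 0.$ So it also has amplitude $\geq 0.$

For the upper bound we use the triangle \eqref{S}. Its first term has amplitude $\leq e-1,$ because $\Omega^iM$ is a sheaf. The object $S$ is obtained from $K(\chi)$ by applying $\tau$ and then the left mutation through $\cW_{[0,e-1]}.$ This composition kills line bundles of weight $<e.$ By \eqref{Phi}, it sends a line bundle $L'$ of weight $b\in[e,m-1]$ to the sheaf $L'/I^{b-e+1}L'.$ The Koszul terms of weight $\geq e$ lie in degrees $\leq -e-i.$ So $S[-i]$ has amplitude $\leq -e,$ and $\Omega^iG$ has amplitude $\leq e-1.$

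\smallskip

{\noindent {\it Step 3.}} Let $F$ be a member of \eqref{inserted}. On $Y\setminus E=X\cap Y$ it coincides with the sheaf $\Psi F.$ As it has amplitude $\geq 0,$ it is a vector bundle there. So the derived dual $F^{\vee}$ is locally a complex of vector bundles in degrees $[1-e,0],$ and its negative cohomology sheaves are supported on $E.$

Since $E$ has codimension $e,$ the acyclicity lemma \cite{PS} shows that $F^{\vee}$ is a sheaf, of projective dimension at most $e-1.$ By the Auslander--Buchsbaum formula, its associated points have codimension at most $e-1.$ So they lie outside $E,$ and $F^{\vee}$ is torsion-free.

The duals of the members of \eqref{inserted}, taken in the reverse order, form the required collection.
\end{proof}

\section{Toric varieties with Picard number three}
\label{three}

Let $Y$ be a smooth projective toric variety with Picard number three. By \cite[Theorem 5.7]{Ba}, its fan has either three disjoint primitive collections or five primitive collections. In the first case $Y$ has a full strong exceptional collection of line bundles \cite{CM}.

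In the second case we use \cite[Theorem 6.6]{Ba}. The generators of the rays split into five non-empty groups $v,y,z,t,u,$ of sizes $p_0,p_1,p_2,p_3,p_4.$ The primitive collections are the unions of two cyclically adjacent groups. The primitive relations include
\begin{align}
\label{rel1}\textstyle\sum v_i+\sum y_i-\sum c_iz_i-\sum(b_i+1)t_i&=0,\\
\label{rel2}\textstyle\sum y_i+\sum z_i-\sum u_i&=0,\\
\label{rel3}\textstyle\sum z_i+\sum t_i&=0,\\
\label{rel4}\textstyle\sum t_i+\sum u_i-\sum y_i&=0,
\end{align}
where $b_i,c_i$ are integers. Their signs will play no role.

Each primitive relation is the class of an effective $1$-cycle \cite[Theorem 2.15]{Ba}, and its anticanonical degree is the sum of its coefficients. If $Y$ is nef-Fano, then \eqref{rel2} and \eqref{rel4} give
\begin{equation}\label{inequalities}p_1+p_2-p_4\geq 0,\qquad p_3+p_4-p_1\geq 0.\end{equation}
So Theorem \ref{main_intro} follows from the next result.

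\begin{theo}\label{pic_three}Let $Y$ be a smooth projective toric variety with Picard number three and five primitive collections, which satisfies \eqref{inequalities}. Then $Y$ has a full strong exceptional collection of torsion-free sheaves of projective dimension at most $p_4-1.$\end{theo}

\begin{proof}We denote the homogeneous coordinates by the same letters as the generators of the rays. The relations \eqref{rel1}, \eqref{rel2}, \eqref{rel3} form a basis of the lattice of all relations, because their minor at $v_1,u_1,z_1$ equals $\pm 1.$ Let $H,-A,F$ be the dual basis of $\Pic Y.$ Then
\begin{equation}\label{degrees}\begin{gathered}\deg v_i=H,\qquad\deg y_i=H-A,\qquad\deg u_i=A,\\
\deg z_i=F-A-c_iH,\qquad\deg t_i=F-(b_i+1)H.\end{gathered}\end{equation}
Put $\Gamma:=\Hom(\Pic Y,\Gm),$ and let $\lambda(\chi)$ be the coefficient of $A$ in $\chi.$ The coordinates of weight $-1$ are $x=(y,z),$ those of weight $1$ are $u,$ and those of weight $0$ are $v,t.$ Thus $m=p_1+p_2$ and $e=p_4.$

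Define $W$ by the conditions
$$(v,y)\ne 0,\quad (z,t)\ne 0,\quad (t,u)\ne 0,\quad (u,v)\ne 0.$$
On each of the subspaces $\{x=0\}$ and $\{u=0\}$ these conditions reduce to $v\ne 0$ and $t\ne 0,$ which defines $W_0.$ The quotient $(W\setminus\{x=0\})/\Gamma$ is $Y.$ The quotient $Z$ is the projectivization of a sum of line bundles on $\PP^{p_0-1}.$ So it has a full strong exceptional collection of line bundles \cite{CM}.

Further,
$$X=\{u\ne 0,\ (v,y)\ne 0,\ (z,t)\ne 0\}/\Gamma.$$
By \eqref{degrees}, this is the projectivization of a sum of $N=p_2+p_3$ line bundles on
$$B:=\{u\ne 0,\ (v,y)\ne 0\}/\Gm^2.$$
In turn, $B$ is a projective bundle over $\PP^{p_4-1}.$ Its relative hyperplane bundle is $\cO(H),$ with direct image $\cO^{p_0}\oplus\cO(1)^{p_1}.$ By \cite{Or}, the line bundles
$$\cO(-jH-aA),\qquad 0\leq j<p_0+p_1,\quad 0\leq a<p_4,$$
in decreasing lexicographic order of $(j,a),$ form a full exceptional collection on $B$ which ends with $\cO_B.$ The $\Ext$ groups between them are sums of cohomology groups of line bundles of degree $>-p_4$ on $\PP^{p_4-1}.$ So the collection is strong. The duals of its members are globally generated, since $\cO(H)$ and $\cO(A)$ are.

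Finally,
$$m-e=p_1+p_2-p_4,\qquad N-(m-e)=p_3+p_4-p_1.$$
So \eqref{inequalities} is exactly the condition $0\leq m-e\leq N,$ and Theorem \ref{flip} applies.
\end{proof}

\begin{cor}\label{Efimov}Each of the toric Fano varieties $Y_{n,k,a}$ of \cite{Ef} has a full strong exceptional collection of vector bundles.\end{cor}

\begin{proof}In the basis of $\Pic Y_{n,k,a}$ used in \cite{Ef}, the five groups of invariant divisors have classes
$$(1,0,0),\quad(0,1,0),\quad(*,1,1),\quad(*,0,1),\quad(1,-1,0),$$
and sizes $n+2a,\,1,\,k,\,n,\,1.$ These classes have the form \eqref{degrees} with $H=(1,0,0),$ $A=(1,-1,0),$ $F=(0,0,1).$ Since $p_1=p_4=1,$ the inequalities \eqref{inequalities} hold, and the sheaves given by Theorem \ref{pic_three} are locally free.
\end{proof}

Bundles of higher rank cannot be avoided here: by \cite{Ef}, the varieties $Y_{16,k,1}$ with $k\geq 386$ have no full exceptional collection of line bundles.

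\end{document}
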